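# The ground state energy in the relativistic settings: a proof by commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Ivrii's asymptotics of the ground state energy of heavy relativistic atoms and molecules, with the Scott, Dirac, Schwinger and relativistic corrections. Two commutator identities replace the propagation of singularities near the nuclei and over long times. The full expansion, and the accompanying estimate of the density, are obtained up to and including the critical coupling.

## 1. Introduction

Our aim is to reprove Theorems 4.1 and 4.3 of V. Ivrii [Ivr1]. We use only textbook analysis, including the semiclassical calculus [Zw], and the four known results stated in the Appendix.

In the non-relativistic theory the term of order $Z^{5/3}$ was established in [FS1] for atoms and in [Ivr2, Chapter 25] for molecules. The relativistic Scott term is due to [SSS] and [FSW]. The proof in [Ivr1], the only one we know for the relativistic $Z^{5/3}$ terms, rests on the microlocal theory of the monograph [Ivr2]. We simplify it in three places.

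* Near a nucleus we follow no trajectories. We use that the trace of one explicit commutator vanishes (Section 3.4).
* Non-periodicity enters through a resolvent identity (Section 3.3). The propagator is needed only for a short time, and only through Egorov's theorem. There are no Fourier integral operators, and the potential is not mollified.
* One identity and one variance bound (Section 2.3) replace three correlation inequalities and the a priori bound on $\int\rho_\Psi^{4/3}$. This also removes the assumption $Z_m\beta\le 2/\pi-\epsilon$ of [Ivr1].

Several ideas are borrowed. Rescaling and comparison with hydrogen come from [IS] and [So], the Tauberian step from [Hö], and the role of periodic orbits from [DG]. Section 3.3 is close in spirit to [He]. Proposition 2.4 is a variant of the estimates of [Ba] and [GS]. For neutral atoms, aperiodicity was proved in [HKSW] and, in a strong computer-assisted form, in [FS2].

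Let $\mathsf E_N$ be the bottom of the spectrum of the Friedrichs extension of
$$\mathsf H_N=\sum_{j\le N}\big(T_\beta(D_j)-V(x_j)\big)+\sum_{j<k}|x_j-x_k|^{-1}\quad\text{on }\bigwedge\nolimits^N L^2(\mathbb R^3,\mathbb C^q).\tag{1.1}$$
Here $T_\beta(\xi)=\beta^{-2}(\sqrt{1+\beta^2\xi^2}-1)$, $V=\sum_{m\le M}V_m$ and $V_m=Z_m|x-\mathsf y_m|^{-1}$. Let $Z=\sum Z_m\to\infty$, and let $d$ be the least distance between nuclei ($d=\infty$ if $M=1$). We assume
$$Z_m\beta\le 2/\pi,\qquad d\ge\epsilon_0Z^{-1},\qquad Z_m\ge\epsilon_0Z,\qquad \epsilon_0Z\le N\le Z/\epsilon_0 .\tag{1.2}$$
The last two conditions spell out the heavy-molecule regime, which [Ivr1] leaves implicit. The positive constants $C,K,c,\delta$ depend only on $M,q,\epsilon_0$ and may change from line to line.

Put $P(w)=\frac{q}{30\pi^2}(2w)_+^{5/2}$ and $\mathsf D(\sigma)=\iint\sigma(x)\sigma(y)|x-y|^{-1}dx\,dy$. The Thomas–Fermi density $\rho$, the chemical potential $\nu\le0$ and the energy satisfy
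$$\rho=P'(\Phi),\qquad \Phi=V-|x|^{-1}*\rho+\nu,\qquad \mathcal E_N^{\rm TF}=-\int P(\Phi)+\nu N-\tfrac12\mathsf D(\rho),$$
with $\int\rho=\min(N,Z)$, and $\nu=0$ if $N\ge Z$. We write $\lambda^-=\min(\lambda,0)$. Traces and densities include the sum over spin.

**Remark 1.1.** Except in the statements of Section 4, lengths are measured in units of $Z^{-1/3}$ and energies in units of $Z^{4/3}$. Put $h=Z^{-1/3}$ and $\alpha=\beta Zh\le Ch$. The charges become $z_m=Z_m/Z$, the repulsion acquires the factor $h^3$, and $d\ge \epsilon_0h^2$. Further,
$$T=T_\alpha(hD),\qquad \rho=h^{-3}P'(\Phi),\qquad \Delta\Phi=4\pi P'(\Phi)\ \text{ off the nuclei}.$$
The energy $Z^{5/3}$ becomes $h^{-1}$. We set
$$H=T-\Phi,\qquad \Pi=1_{H<0},\qquad \bar d=\min(d,1),\qquad \varepsilon=\min(1,h+d^{-1}),$$
and denote by $e_\lambda$ the density of $1_{H<\lambda}$.

## 2. Functional analytic arguments

### 2.1. Thomas–Fermi potential

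Let $r=\min_m|x-\mathsf y_m|$ and $\Xi=\min(r^{-1},r^{-4})$. Theorem A.4 gives $\Phi\le C\Xi$. From $c\le\int P'(V+\nu)\le C|\nu|^{-3/2}$ we get $|\nu|\le C$. The Coulomb potential of $P'(\Phi)$ is bounded and has gradient $O(1+r^{-1/2})$. In particular $0\le V-\Phi\le C$. On $\{\Phi>0\}$ define
$$\ell^{-1}=\frac{|\nabla\Phi|}{\Phi}+\frac1r\Big(\frac{\Xi}{\Phi}\Big)^{1/2},\qquad \hbar=\frac h{\ell\,\Phi^{1/2}},\qquad \omega_0=\frac\Phi\ell,\qquad \omega_1=\frac{\Phi^{3/2}}{\ell^2}.$$

**Proposition 2.1.** (i) On $B(x,c\ell(x))$ we have $\Phi\asymp\Phi(x)$ and $|\partial^\gamma\Phi|\le C_\gamma\Phi\ell^{-|\gamma|}$. Also $\ell\le Cr$, $|\nabla\ell|\le C$ and $\omega_0\le C\Xi/r$.

(ii) $\int_{0<\Phi<t}\omega_1\le Ct^{1/2}$ for all $t>0$. For $t\le1$ the $L^1$ and $L^{6/5}$ norms of $\omega_0$ on this set are at most $Ct^{1/4}$.

(iii) On $B(\mathsf y_m,c\bar d)$ we have $\Phi=V_m+u_m+U_m$ with a constant $|u_m|\le C/\bar d$, and
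$$|U_m|\le C\bar d^{-3/2}r^{1/2},\qquad |\partial^\gamma U_m|\le C_\gamma\bar d^{-1}r^{-|\gamma|}.$$

*Proof.* (i) Let $\Phi(x)>0$. The function $C\Xi(x)-\Phi$ is nonnegative on $B(x,r/2)$, is $O(\Xi)$ at the centre, and has Laplacian $O(\Xi r^{-2})$. The Harnack and Schauder estimates give $|\nabla^k\Phi|\le C\Xi r^{-k}$ on $B(x,r/4)$ for $k\le2$. This implies all claims except those on higher derivatives, which follow by bootstrapping the equation on $B(x,c\ell)$.

(ii) By Gauss's law $\int_{\Phi=w}|\nabla\Phi|\,dS\le4\pi$ for regular values $w>0$. The coarea formula gives $\int_{0<\Phi<t}|\nabla\Phi|^2\Phi^{-1/2}\le8\pi t^{1/2}$. The other part of $\omega_1$ is $\Xi r^{-2}\Phi^{1/2}$, and $r\ge c/(1+t)$ on our set. For $\omega_0$, use $\int_{0<\Phi<t}\omega_0^2\le Ct$ where $r\le t^{-1/7}$, use $\omega_0\le Cr^{-5}$ elsewhere, and interpolate between $L^1$ and $L^2$.

(iii) On this ball $|\nabla(\Phi-V_m)|\le C(r^{-1/2}+d^{-2})$. Higher derivatives follow from the equation. ∎

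Let $\chi=1$ where $\Phi\le0$, $\chi=0$ where $\Phi\ge1$, and $\chi=\min(1,(2\hbar-1)_+)$ elsewhere. For small $h$ this function is Lipschitz, and $h^2|\nabla\chi|^2\le C\Phi\,1_{0<\chi<1}$. In the *exterior zone* $\{\chi>0\}$, wherever $\Phi>0$,
$$\Phi^{3/2}\le Ch\,\omega_0,\qquad \Phi^{5/2}\le Ch^2\omega_1,\qquad \Phi\le Ch^{2/3}.\tag{2.1}$$
The *singular zone* is $\{r\le Ch^2\}$. In the *semiclassical zone* $\{r\ge h^2,\ \chi<1\}$ we have $\hbar\le C$.

### 2.2. Singular and exterior zones

**Proposition 2.2.** We have
$$\langle h^2D\rangle^{1/2}\le C(h^2H+C).\tag{2.2}$$
In the singular zone the density of $1_{H\le h^{-2}}$ has integral $O(1)$ and $L^{6/5}$ norm $O(h^{-1})$. The same holds if $\Phi$ is replaced by $V_m$, or changed by $O(h^{-2})$.

*Proof.* Take $h^2$ as the unit of length and $h^{-2}$ as the unit of energy. Since $T_b$ decreases in $b$, the kinetic energy is now at least $\frac\pi2\max z_m|D|-C$. Theorem A.2 and a partition of unity (Theorem A.3) give (2.2).

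Let $\phi=(1+r)^{-2}$. Its localization error satisfies $I_\phi\le C\phi^2$. Let $s_n\le n$ be the supremum of $\operatorname{Tr}\phi^2\gamma$ over $0\le\gamma\le1_{H\le1}$ of rank at most $n$. As $H\ge-C$, the operator $cH\gamma H$ is also admissible. So $|\operatorname{Tr}\phi^2H\gamma|\le Cs_n$ by Cauchy–Schwarz. By (2.2) and Theorem A.3,
$$\operatorname{Tr}\big(\langle D\rangle^{1/2}\phi\gamma\phi\big)\le Cs_n .$$
Since $\phi\gamma\phi\le\phi^2$ and $\phi\in L^2$, the momentum density of $\phi\gamma\phi$ is bounded. Hence $s_n\le CR^3+CR^{-1/2}s_n$ for all $R$, and $s_n\le C$. Finally use $H^{1/4}\subset L^{12/5}$ and scale back. ∎

The next proof uses that $e_0\le C\rho$ in the semiclassical zone. This is proved independently in (3.3).

**Proposition 2.3.** $\operatorname{Tr}(T\chi\Pi\chi)+\operatorname{Tr}(\chi^2|H^-|)\le Ch^{-2/3}$.

*Proof.* For $\gamma=1_{H<-t}$ with $t>0$, Theorem A.3 gives
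$$\tfrac12\operatorname{Tr}(T\chi\gamma\chi)-\operatorname{Tr}(\chi^2H\gamma)\le-\operatorname{Tr}\big(\tfrac12T-\Phi_+1_{\chi>0}-I_\chi\big)^-+\int I_\chi(1-\chi^2)e_0 .$$
Here $I_\chi\le C\,k*(\Phi1_{0<\chi<1})$. The probability measure $k$ has mass $O(h^\infty)$ outside $B(0,h)$, while $\ell\ge ch^{2/3}$ on $\{0<\chi<1\}$. So, by Theorem A.1, the right side is at most $Ch^{-3}\int_{\chi>0}\Phi_+^{5/2}+O(h^\infty)$. This is $O(h^{-2/3})$ by (2.1) and Proposition 2.1(ii). Let $t\to0$. ∎

### 2.3. Estimate from below

Let $X$ denote both a ball $B(z,s)$ and its indicator, and write $\sigma_X=\int_X\sigma$. With $d\mathfrak m=\pi^{-1}s^{-5}\,dz\,ds$, the formula of [FL] reads
$$|x-y|^{-1}=\int X(x)X(y)\,d\mathfrak m .$$
For a one-particle operator $A$ put $A^\sharp=\sum_jA_{x_j}$. Let $\Psi$ be a smooth normalized state with density matrix $\gamma$ and density $\rho_\Psi$. Put
$$\Gamma=\Pi^\perp\gamma\Pi^\perp+\Pi(1-\gamma)\Pi,\qquad \mathcal X=\operatorname{Tr}|H|\Gamma=\operatorname{Tr}H(\gamma-\Pi)\ge0 .$$
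The repulsion equals $\frac{h^3}2\int X^\sharp(X^\sharp-1)\,d\mathfrak m$. Completing the square, we get
$$\langle\mathsf H_N\rangle_\Psi=\mathsf E_*+\mathcal X+\frac{h^3}2\int c_X\,d\mathfrak m,\qquad c_X=\big\langle(X^\sharp-\rho_X)^2-X^\sharp\big\rangle_\Psi,\tag{2.3}$$
where $\mathsf E_*=\operatorname{Tr}H^-+\nu N-\frac{h^3}2\mathsf D(\rho)$. Since $X^\sharp(X^\sharp-1)\ge0$ and variances are nonnegative,
$$c_X\ge-\min(1,2\rho_X)\,\rho_{\Psi,X},\qquad c_X\ge(\rho_{\Psi,X}-\rho_X)^2-\min(\rho_{\Psi,X},\rho_{\Psi,X}^2).\tag{2.4}$$
For a bounded function $u\ge0$ and $\lambda>0$, splitting the spectrum of $H$ gives
$$\operatorname{Tr}u\gamma\le2\operatorname{Tr}u1_{H<\lambda}+\frac{2\|u\|_\infty\mathcal X}\lambda,\qquad \operatorname{Tr}u\Gamma\le2\operatorname{Tr}u1_{|H|<\lambda}+\frac{2\|u\|_\infty\mathcal X}\lambda .\tag{2.5}$$

**Proposition 2.4.** With $n=\operatorname{Tr}X\Pi$ and $\kappa_X=\operatorname{Tr}X\Gamma$,
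$$c_X\ge(\rho_{\Psi,X}-\rho_X)^2-\operatorname{Tr}(X\Pi X\Pi)-C(1+n)\big(\kappa_X^{1/2}+\kappa_X\big).$$

*Proof.* Write $\kappa=\kappa_X$ and $v=\|\Pi^\perp X\Pi\|_2^2=n-\operatorname{Tr}(X\Pi X\Pi)$. Let $b=(\Pi X\Pi^\perp)^\sharp$ and $Y=b^*-b=[X,\Pi]^\sharp$. Expanding $\|(X^\sharp-\rho_{\Psi,X}-Y)\Psi\|^2\ge0$ gives
$$\operatorname{Var}X^\sharp\ge\operatorname{Tr}\big(\gamma[X,[X,\Pi]]\big)-\|Y\Psi\|^2 .$$
We have $\Gamma-(\gamma-\Pi)^2=\gamma-\gamma^2\ge0$, so $\|(\gamma-\Pi)X\|_2^2\le\kappa$. The trace above is therefore at least $2v-4\sqrt{n\kappa}$.

For an orthonormal basis $f_k$ we have $b=\sum_k a^*(\Pi Xf_k)\,a(\Pi^\perp Xf_k)$, whence $\|b\Psi\|^2\le n\kappa$. Also $[b,b^*]\le v$. Thus $\|Y\Psi\|\le\sqrt v+2\sqrt{n\kappa}$. It remains to subtract $\rho_{\Psi,X}\le(\sqrt n+\sqrt\kappa)^2$. ∎

### 2.4. Estimate from above

Let $N'=\min(N,\lfloor Z\rfloor)$. Then $\mathsf E_N\le\mathsf E_{N'}$ and $\nu N'=\nu N$. For a projector $\Pi'$ of rank $N'$ with density $\rho'$, identity (2.3) applied to its Slater determinant gives
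$$\mathsf E_N\le\mathsf E_*+\operatorname{Tr}H(\Pi'-\Pi)+\frac{h^3}2\mathsf D(\rho'-\rho)-\frac{h^3}2\int\operatorname{Tr}(X\Pi'X\Pi')\,d\mathfrak m .\tag{2.6}$$
Orbitals in the form domain of $H$ are allowed, because by (2.2) the Coulomb terms are continuous in the form norm.

## 3. Semiclassical methods

We write $\operatorname{Op}$ for the Weyl quantization. An operator with compactly supported symbol is multiplied on both sides by a spatial cutoff equal to 1 near the support. This changes it by $O(h^\infty)$ in trace norm and makes it map into the domain of $H$.

### 3.1. Local asymptotics

In Proposition 3.1 and Corollary 3.2, $H$ is *any* self-adjoint operator acting as $T_a(hD)-\Phi$ on $C_0^\infty(\Omega)$. Here $h,a\le C$, $\Phi$ is bounded in $C^\infty(\Omega)$, and $x$ stays in a compact subset of $\Omega$.

Put $E(\xi)=T_a(\xi)-\Phi(x)$. A *packet* is a vector $h^{3/2}b(hD)\delta_x$ whose profile $b$ is bounded in $C_0^\infty$. A function $F$ is *regular* if $|F^{(j)}|\le C_j\langle\lambda\rangle$ for all $j$. We write $\theta_\eta=\eta^{-1}\theta(\cdot/\eta)$.

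**Proposition 3.1.** Let $u,v$ be packets, let $b$ be the profile of $v$, and let $\mu(F)=\langle u,F(H)v\rangle$. There are distributions $\mu_k(F)=\sum_{j\le2k}\int F^{(j)}(E)\,c_{kj}\,d\xi$, with $\mu_0(F)=\langle u,F(E(hD))v\rangle$, such that:

(i) $\mu(F)\sim\sum h^k\mu_k(F)$ for regular $F$. If a set $J$ stays away from $E(\operatorname{supp}b)$, then $\|\langle H\rangle1_J(H)v\|=O(h^\infty)$.

(ii) Let $\Phi\ge1$ and $\hat\theta\in C_0^\infty(-t_0,t_0)$, with $t_0$ a small constant. On $[-\frac12,\frac12]$ the $\mu_k$ are smooth, and $\mu*\theta_h\sim\sum h^k\mu_k*\theta_h$ uniformly.

(iii) If $\varphi\in C_0^\infty$ equals 1 on a large ball, then $\|\langle H\rangle1_{H\le C}(1-\varphi(hD))\delta_x\|=O(h^\infty)$.

*Proof.* Put $x=0$ and dilate by $1/h$. Packets become Schwartz functions of the new variable $y$. Cutting them off to $\Omega$ costs $O(h^\infty)$. On packets, $H\sim E(D_y)+\sum_{k\ge1}h^kL_k(y)$, where the $L_k$ are the Taylor terms of $-\Phi$.

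(i) Iterating Duhamel's formula gives
$$e^{-isH}v=\sum_{k<n}h^k\sum_{j\le2k}s^je^{-isE}v_{kj}+O\big(h^n\langle s\rangle^{2n}\big),\tag{3.1}$$
where the $v_{kj}$ are packets with profiles in $\operatorname{supp}b$. Fourier inversion yields the expansion of $F(H)v$ for Schwartz $F$. Apply it to $(H+i)v$, which is a packet modulo $O(h^\infty)$, with $F=1$ near $E(\operatorname{supp}b)$ and $F=0$ on $J$. This proves the second claim, and with it the first for all regular $F$.

(ii) By (i) we may discard the part of $b$ near $\xi=0$. Then the $\hat\mu_k$ are Schwartz functions. With $U=e^{-itH/h}$, we claim that
$$\langle u,Uv\rangle=O\big((h/|t|)^n\big)\qquad\text{for }h\le|t|\le t_0\text{ and all }n.$$
Let $A_j$ quantize $x_j$, cut off to a neighbourhood of the phase-space supports of $u$ and $v$. Thus $A_j$ acts as $hy_j$ on our packets. Egorov's theorem gives
$$U^*A_jU=A_j+t\operatorname{Op}(w_j)+O(h^\infty),\qquad w_j(0,\xi)=\partial_jT_a(\xi)+O(|t|+h).$$
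Its proof uses only unitarity and commutators with operators supported in $\Omega$, so it applies to our $H$. Since $w\ne0$ on $\operatorname{supp}b$, we can write $v=\sum\operatorname{Op}(w_j)v_j+hv'+O(h^\infty)$ with packets $v_j,v'$ having profiles in $\operatorname{supp} b$. Hence
$$\langle u,Uv\rangle=\frac ht\sum_j\big(\langle y_ju,Uv_j\rangle-\langle u,Uy_jv_j\rangle\big)+h\langle u,Uv'\rangle+O(h^\infty).$$
Iteration proves the claim. To compute $\mu*\theta_h$, use (3.1) for $|s|\le h^{-1/4}$ and the claim for $h^{-1/4}\le|s|\le t_0/h$.

(iii) Split $1-\varphi$ dyadically. On $|\xi|\asymp2^n$, rescale momenta by $2^n$ and energies by $T_a(2^n)$. The new kinetic symbol is $O(\langle\xi\rangle^2)$, and on the annulus it is uniformly smooth and positive. The proof of (i), with $2^{-n}h$ in place of $h$, bounds this piece by $O((2^{-n}h)^\infty)$. ∎

Fix an even $\theta$ as in (ii) with $\hat\theta=1$ near $0$, and an even $\varphi$ as in (iii). Define
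$$p_F(w)=\frac q{(2\pi)^3}\int F(\tfrac12\xi^2-w)\,d\xi,\qquad s_F(w)=\frac{5q}{8(2\pi)^3}\int\xi^2F(\tfrac12\xi^2-w)\,d\xi,$$
$$\mathcal W_F=h^{-3}\Big(p_F(\Phi)+a^2s_F(\Phi)+\frac{h^2}{24}\,p_F''(\Phi)\Delta\Phi+\frac{h^2}{24}\,\Delta\big(p_F'(\Phi)\big)\Big).$$

**Corollary 3.2.** Let $F$ vanish on $[C,\infty)$.

(i) If $F$ is regular, then $F(H)(x,x)=\mathcal W_F+O(h^{-3}(h+a)^4)$. The left side is $O(h^\infty)$ if $F$ vanishes on $[-\Phi(x)-c,\infty)$.

In the remaining statements $\Phi\ge1$, $a\le Ch$, and $b(x,\xi)$ is bounded in $C_0^\infty(\Omega\times\mathbb R^3)$.

(ii) Let $F$ be a regular function plus a bounded one supported in $[-\frac14,\frac14]$, and let $G=F-F*\theta_h$. Then
$$F(H)(x,x)=\mathcal W_F+\big(\varphi(hD)G(H)\varphi(hD)\big)(x,x)+O(h).$$

(iii) The middle term in (ii), and also $\operatorname{Tr}(\operatorname{Op}(b)G(H))$, are $O(h^{k-3}\|F^{(k)}\|_1+h^\infty)$ for each $k\ge1$. Here $\|\cdot\|_1$ is the total variation of a measure. If $F'$ is supported in $[-\tau,\tau]$, replacing $G$ by $\lambda G$ gains a factor $h+\tau$.

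(iv) For real $b$ and $|\lambda|\le\frac12$,
$$\|\operatorname{Op}(b)1_{|H-\lambda|\le h}\|_2^2\le Ch^{-2}\int b^2\,\delta(\tfrac12\xi^2-\Phi-\lambda)\,dx\,d\xi+Ch^{-1}\|b\|_{C^K}^2 .$$

*Proof.* (i) Apply Proposition 3.1(i) and (iii). The terms with odd $k$ vanish by the symmetry $y\to-y$. In $\mu_0$ insert $T_a=\frac12\xi^2-\frac18a^2\xi^4+O(a^4)$ and integrate by parts. At $a=0$, $\mu_2$ is the usual Wigner–Kirkwood term $\frac1{12}p_F''\Delta\Phi+\frac1{24}p_F'''|\nabla\Phi|^2$.

(ii) Convolution with $\theta_h$ changes the regular part by $O(h^\infty\langle\lambda\rangle)$. Apply Proposition 3.1(ii) to the other part.

(iii), (iv) Apply Proposition 3.1(ii) with $u=v$ and with a different $\theta\ge0$ such that $\theta\ge1$ on $[-1,1]$. It gives
$$\mu([\lambda-h,\lambda+h])\le Ch(\mu_0(\lambda)+Ch).$$
Since $h^{3/2}\operatorname{Op}(b)\delta_x$ is a packet modulo $O(h^\infty)$, integration in $x$ proves (iv). Next,
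$$G=h^{k-1}F^{(k)}*\zeta_k(\cdot/h),\qquad \hat\zeta_k(t)=(1-\hat\theta(t))(it)^{-k}.\tag{3.2}$$
The functions $\zeta_k$ are bounded, piecewise smooth and rapidly decreasing, and $\int\zeta_k=0$. Summing over intervals of length $h$, with Cauchy–Schwarz if $u\ne v$, proves (iii). ∎

We return to our own $H$. Around a point of the semiclassical zone take units of length and energy comparable to $\ell$ and $\Phi$. Then $h$ becomes $\hbar$ up to a constant, $a\asymp\alpha\Phi^{1/2}\le C\hbar$, and the smoothing scale is $\eta\asymp\hbar\Phi$. After scaling back, $\mathcal W_F$ has the same form with $a=\alpha$. So in this zone
$$\begin{aligned}&|e_\lambda-h^{-3}P'(\Phi+\lambda)|\le Ch^{-2}\omega_0&&(|\lambda|\le c\Phi),\\ &e_\lambda\le Ch^{-3}(\Phi+\lambda)^{3/2}&&(0\le\lambda\le h^{-2}).\end{aligned}\tag{3.3}$$

### 3.2. Classical orbits

Let $\Phi_m$ be the radial potential of Theorem A.4. Regard $w=2r^2\Phi_m$ as a function of $s=\log r$ on the interval where it is positive. A zero-energy orbit of $\frac12\xi^2-\Phi_m$ with angular momentum $L$ turns, in one radial period, through the angle
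$$\Theta(L)=2\int_{w>L^2}L\,(w-L^2)^{-1/2}\,ds .$$

**Proposition 3.3.** (i) $(\log w)''<0$. Thus $w$ has a single, nondegenerate, maximum $L_*^2$.

(ii) $\Theta$ is bounded, and $|\{L:|\Theta(L)-\Theta_0|\le t\}|\le Ct^c$ for all $\Theta_0$ and $t>0$. These bounds are uniform in $z_m$ and $\nu$.

*Proof.* (i) Put $\varsigma=w'/w$ and $\kappa=r^2\Delta\Phi_m/\Phi_m$. The Thomas–Fermi equation becomes
$$\varsigma'=\kappa-(\varsigma-1)(\varsigma-2),\qquad \kappa'=\kappa(1+\varsigma/2).\tag{3.4}$$
Sommerfeld's bound says $\kappa\le12$. As $r\Phi_m$ is convex and bounded above, $\varsigma\le1$. Near the origin $\varsigma=1-O(r)$.

Where $\varsigma\le-2$ we have $\varsigma'<0$, because our solution is not the equilibrium $(-2,12)$. Suppose $\varsigma>-2$ and $\varsigma'\ge0$ at some point. From then on $\varsigma''=(3-2\varsigma)\varsigma'+\kappa(1+\varsigma/2)>0$. So $\varsigma\to\infty$, which is impossible.

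(ii) We first show that $\Theta'\ge c$ on a fixed interval $(0,L_0]$. Let $\omega$ be a smooth function of $w$, equal to 1 near $w=0$ and to 0 near $w=L_*^2$. In the part of $\Theta$ weighted by $\omega$, substitute $w=L^2t$ on both monotone branches before differentiating. For small $L$ this gives
$$\tfrac12\Theta'(L)=\int_{w>L^2}\Big(\frac{(2\omega/\varsigma)'}{(w-L^2)^{1/2}}+\frac{(1-\omega)w}{(w-L^2)^{3/2}}\Big)ds .$$
By (i) the integrand is positive where $\omega=1$. Let $L\to0$ while $(z_m,\nu)$ converges. By Fatou's lemma the lower limit is at least
$$J=\int w^{-1/2}\big((2\omega/\varsigma)'+1-\omega\big)\,ds,$$
computed for the limiting potential. By compactness it suffices to show $J>0$.

If $\nu<0$, then by (3.4) the integrand equals
$$\frac{2\kappa\,w^{-1/2}}{(2-\varsigma)^2}+\Big(2w^{-1/2}\Big(\frac\omega\varsigma-\frac1{2-\varsigma}\Big)\Big)'.$$
The differentiated expression vanishes at both ends, since $\varsigma=1-O(r)$ at the origin and $w$ has a simple zero at the boundary. So $J>0$.

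If $\nu=0$, the solution tends to the saddle $(-2,12)$, whose stable exponent is $-\sigma$ with $\sigma=\frac12(\sqrt{73}-7)<1$. Then $-\varsigma'w^{-1/2}\asymp e^{(1-\sigma)s}$, and $J=+\infty$.

Now write $w=L_*^2-u^2$ and $s=s(u)$. Then
$$\Theta=2L\int_{-\pi/2}^{\pi/2}s'\big(\sqrt{L_*^2-L^2}\,\sin\phi\big)\,d\phi .$$
So $\Theta$ is analytic on $(0,L_*]$, and all its derivatives depend continuously on $(z_m,\nu)$. It is not constant. By compactness $\sum_{1\le j\le k}|\Theta^{(j)}|\ge c$ on $[L_0,L_*]$ for some $k$. The standard sublevel estimate gives (ii) with exponent $1/k$. ∎

### 3.3. Improved remainder

**Proposition 3.4.** Let $2\le\Lambda\le\varepsilon^{-\delta}$, and let $b$ be supported in $\{\Lambda^{-1}<\Phi<\Lambda,\ \xi^2<C\Phi\}$. Let $G(\pm\infty)=0$ and $\int G=0$. Then
$$\big|\operatorname{Tr}\big(\operatorname{Op}(b)G(H/h)\big)\big|\le C\Lambda^K\varepsilon^\delta h^{-2}\,\|b\|_{C^K}\int\langle\lambda\rangle^3|dG| .$$

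*Proof.* We may assume that $\|b\|_{C^K}\le1$ and that $b$ is supported near one nucleus $\mathsf y_m$. We have $\operatorname{Op}(b^2)=\operatorname{Op}(b)^2+O(\Lambda^Ch^{-1})$ in trace norm. By polarization it therefore suffices to treat $B^2$ in place of $\operatorname{Op}(b)$, where $B=\operatorname{Op}(b)$ and $b$ is real.

Let $\Lambda_1\ge\Lambda$ be a small power of $1/\varepsilon$, to be fixed last. Let $\Lambda_2$ be a large power of $\Lambda_1$. Call a quantity *tame* if it is $O(\Lambda_2^C)$, and a function tame if each of its derivatives is. Only finitely many derivatives will be used. Write $o$ for a tame multiple of $\varepsilon^{1/4}$.

Let $\phi_t$ be the flow of $\frac12\xi^2-\Phi_m$, and let $\Sigma$ be its zero-energy surface with the Liouville measure. For tame real $b'$ supported in $\operatorname{supp}b$ we have
$$h^4\|\operatorname{Op}(b')(H-ih)^{-1}\|_2^2\le\Lambda^C\int_\Sigma b'^2+o .\tag{3.5}$$
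To see this, cover the spatial support by $\Lambda^C$ small balls and sum Corollary 3.2(iv) over the energies $|\lambda|\le h^{1/4}$, using $|\Phi-\Phi_m|\le C/d$. For the other energies use that $h^3\|\operatorname{Op}(b')\|_2^2$ is tame.

*(a) Most orbits do not return.* Let $\Lambda_2^{-1}\le L\le L_*-\Lambda_2^{-1}$. By Proposition 3.3(i), the quantities $r^{\pm1}$, $\Phi_m^{\pm1}$ and $(|\dot r|+|\ddot r|)^{\pm1}$ are tame along the orbit.

The linearized radial flow preserves area and has the solution $(\dot r,\ddot r)$. In a frame built on this solution it is triangular with unit diagonal, so it grows at most linearly. Higher derivatives and derivatives in $L$ follow by Duhamel's formula, and the angle by integrating $L/r^2$. Hence $\phi_t$ is tame near the orbit for $|t|\le2\Lambda_2$.

Let $n_0$ be a tame bound for the number of radial periods in time $3\Lambda_2$. Call such an $L$ *good* if $\operatorname{dist}(n\Theta(L),2\pi\mathbb Z)\ge\Lambda_2^{-C_1}$ for $1\le n\le n_0$. For large $C_1$, Proposition 3.3(ii) shows that all remaining $L$ have measure $O(\Lambda_2^{-1})$. At a fixed $x$ we have $L=\sqrt w\,\sin\angle(x,\xi)$. So the bad part of $\Sigma\cap\operatorname{supp}b$ has measure at most $\Lambda^C\Lambda_2^{-1/2}$.

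*(b) A slow clock.* Let $z_0\in\Sigma$ be good. Take a disc of radius $\varrho=\Lambda_2^{-C_2}$ centred at $z_0$ and orthogonal to the flow. For large $C_2$ the map $(t,y)\mapsto\phi_t(y)$, with $|t|<\Lambda_2$ and $y$ in the disc, is injective.

Indeed, a return to the disc at time $t$ forces $t$ to lie within a tame multiple of $\varrho$ of $n$ radial periods. It also forces $n\Theta$ to lie equally close to $2\pi\mathbb Z$. Goodness excludes $n\ne0$, and transversality excludes $n=0$.

This map and its inverse are tame. With a cutoff $\omega\in C_0^\infty(-1,1)$ equal to 1 near 0, put
$$a=t\,\omega(t/\Lambda_2)\,\omega(|y-z_0|/\varrho).$$
Then $a$ is tame, and its derivatives along the flow satisfy
$$\dot a=1\ \text{ on }B(z_0,\Lambda_2^{-C}),\qquad |\ddot a|\le C/\Lambda_2\ \text{ everywhere}.$$
Choose a tame partition $b^2=\sum b_j^2$ into a tame number of cells. Make the cells so small that each one containing a good point lies in the corresponding ball. Put $B_j=\operatorname{Op}(b_j)$.

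*(c) The commutator.* Let $R=(H-hz)^{-1}$, where $\operatorname{Im}z=1/\Lambda_1$ and $|\operatorname{Re}z|\le\Lambda_1$. For a cell containing a good point put $A=\operatorname{Op}(a)$ and $A_1=\operatorname{Op}(\dot a)$. For operators write $\dot A=\frac ih[H,A]$.

By interpolation $\nabla(\Phi-\Phi_m)=o$ on $\operatorname{supp}a$. Hence $\|\dot A-A_1\|=o$ and $\|\dot A_1\|\le C/\Lambda_2+o$. From $[A,R]=\frac hiR\dot AR$ we obtain the identity
$$\begin{aligned}\operatorname{Tr}B_j^2R^2={}&\tfrac ih\operatorname{Tr}[B_j^2,A]R+\operatorname{Tr}B_j(1-A_1)R^2B_j\\&+\operatorname{Tr}B_jR(A_1-\dot A)RB_j+\tfrac hi\operatorname{Tr}B_jR\dot A_1R^2B_j .\end{aligned}$$
Up to tame factors, $\|[B_j,A]\|_2$ and $\|B_j(1-A_1)\|_2$ are at most $h^{-1/2}$, and $\|B_jR\|_2$ is at most $h^{-2}$. So the first three terms are $o\,h^{-4}$. The last is at most $\Lambda_1\|\dot A_1\|\,\|B_jR\|_2^2$.

For the other cells use $|\operatorname{Tr}B_j^2R^2|\le\|B_jR\|_2^2$. Since $\|(H-ih)R\|\le C\Lambda_1^2$, estimate (3.5) gives
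$$h^4|\operatorname{Tr}B^2R^2|\le\Lambda_1^{C}\Lambda_2^{-1/2}+o\le C\Lambda_1^{-2}.\tag{3.6}$$
Here we first fix the exponent defining $\Lambda_2$, and then the one defining $\Lambda_1$.

*(d) Conclusion.* Let $\mu(J)=h^2\operatorname{Tr}B^21_J(H/h)$. By (3.5), $\int\langle\lambda\rangle^{-2}d\mu\le\Lambda^C$. Let $p$ be the convolution of $\mu$ with the Poisson kernel of width $\epsilon=1/\Lambda_1$. By (3.6), $|p'|\le C\epsilon^2$ on $[-1/\epsilon,1/\epsilon]$. So there $p=p(0)+O(\epsilon)$ with $p(0)\le\Lambda^C$, and intervals of length $\epsilon$ have mass at most $\Lambda^C\epsilon$.

Let $J\subset[-\epsilon^{-1/6},\epsilon^{-1/6}]$ be an interval. At distance more than $\epsilon^{1/2}$ from its ends, $1_J$ differs from its Poisson smoothing by $O(\epsilon^{1/6}\langle\lambda\rangle^{-2})$. Hence $\mu(J)=p(0)|J|+O(\Lambda^C\epsilon^{1/6})$. For every interval $J$ with ends $0$ and $\lambda$ it follows that
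$$\big|\mu(J)-p(0)|J|\big|\le\Lambda^C\epsilon^{1/6}\langle\lambda\rangle^3.$$
Integrate by parts against $G$. ∎

Apply this in small balls to the middle term of Corollary 3.2(ii), using (3.2) with $k=1$. For $\psi$ supported in $\{\Lambda^{-1}<\Phi<\Lambda\}$ and $|\lambda|\le h$ we get
$$\Big|\int\psi\,\big(e_\lambda-h^{-3}P'(\Phi+\lambda)\big)\Big|\le C\Lambda^K\varepsilon^\delta h^{-2}\|\psi\|_{C^K}.\tag{3.7}$$

### 3.4. Trace term

Consider an operator $H'=T-\Phi'$ covered by Proposition 2.2, with a nucleus of charge $z=z_m$ at the origin. Let $h^2\le r_0\le c/\tau$. Suppose that for $|x|\le4r_0$
$$\Phi'=z/|x|+U,\qquad |\partial^\gamma U|\le C_\gamma\tau|x|^{-|\gamma|}.$$
Let $F$ vanish on $(0,\infty)$, with $F'$ supported in $[-4\tau,0]$. Put
$$r_j=2^{-j}r_0,\qquad h_j=hr_j^{-1/2},\qquad \eta_j=hr_j^{-3/2}\qquad(0\le j\le J,\ \ r_J\asymp h^2),$$
$$Q_j=h^{-2}r_j\min_{1\le k\le3}\eta_j^{k-1}\|F^{(k)}\|_1+h_j\|F'\|_1 .$$
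Let $\mathcal R_j(b)=\operatorname{Tr}\big(\operatorname{Op}(b)\,(F-F*\theta_{\eta_j})(H')\big)$. On the shell $|x|\asymp r_j$ we use the units of length $r_j$ and energy $1/r_j$. Corollary 3.2 gives
$$\int_{|x|\asymp r_j}|F(H')(x,x)-\mathcal W_F|\le CQ_j,\qquad |\mathcal R_j(b)|\le CQ_j,\tag{3.8}$$
for $b$ bounded in $C_0^\infty$ in these units. By Proposition 2.2 and direct integration of $\mathcal W_F$, the singular zone contributes $O(\|F'\|_1)$ to the same integral.

The sum of the $Q_j$ is too large. The next statement shows that the errors of neighbouring shells cancel. Let $\phi_j=\phi(|x|/r_j)$, where $\phi=1$ on $[0,1]$ and $\phi=0$ on $[2,\infty)$.

**Proposition 3.5.** There is a symbol $k_0$, bounded in $C_0^\infty$ in the units of the shell $j=0$, such that
$$\int\phi_0\big(F(H')(x,x)-\mathcal W_F\big)=-\mathcal R_0(k_0)+O\Big(\|F'\|_1+\sum_j(\tau r_j+h_j)Q_j\Big).$$

*Proof.* By Barker's classical formula, the time from the pericentre on a parabolic Kepler orbit is
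$$\mathsf t=\frac{(x\cdot\xi)\big(3z|x|-(x\cdot\xi)^2\big)}{3z^2}.$$
Indeed, for $E=\frac12\xi^2-z/|x|$ one computes $\{E,\mathsf t\}=1+2z^{-2}E\,\big(z|x|-(x\cdot\xi)^2\big)$.

Put $\mathsf h=\frac12\xi^2-\Phi'$, $\omega=\phi(|x|\xi^2/8)$, $\psi_j=\phi_j-\phi_{j+1}$ and $k_j=\omega\,\mathsf t\,\xi\cdot\nabla\phi_j$. In the units of the $j$-th shell,
$$\{\mathsf h,\psi_j\omega\mathsf t\}=\psi_j\omega+k_j-k_{j+1}+\mathsf h\,b_1+\tau r_j\,b_2,$$
with $b_1,b_2$ bounded in $C_0^\infty$. The trace of $[H',\operatorname{Op}(\psi_j\omega\mathsf t)]$ against a bounded function of $H'$ is zero. Remainders of the calculus carry a factor $h_j$. By the last claim of Corollary 3.2(iii), the factor $\mathsf h$ gains $\tau r_j+h_j$. Therefore
$$\mathcal R_j(\psi_j\omega)=\mathcal R_j(k_{j+1})-\mathcal R_j(k_j)+O\big((\tau r_j+h_j)Q_j\big).$$

By Corollary 3.2(ii), the left side equals $\int\psi_j(F(H')(x,x)-\mathcal W_F)$ up to the same error and $O(h_j\|F'\|_1)$. The two momentum cutoffs differ only by a multiple of $\mathsf h$.

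Finally, $\mathcal R_j(k_{j+1})-\mathcal R_{j+1}(k_{j+1})=O(h_j^\infty\|F'\|_1)$, since by Proposition 3.1(ii) both smoothings have the same expansion. The sum over $j$ telescopes, and $Q_J\le C\|F'\|_1$. ∎

Suppose in addition that $|F^{(k)}|\le C_k\tau^{-k}$ and that $F=0$ on $[-\tau/4,\infty)$. Consider a shell $|x|\asymp R\ge c/\tau$ on which $|\partial^\gamma\Phi'|\le C_\gamma R^{-1-|\gamma|}$. Corollary 3.2(i), with energy unit $\tau$, gives
$$\int_{|x|\asymp R}|F(H')(x,x)-\mathcal W_F|\le Ch\,R^{-1}\tau^{-1/2}.\tag{3.9}$$
These errors add up to $O(1)$.

Let $\mathcal I_F[\Phi']$ be the integral of $\mathcal W_F$ over $\mathbb R^3$ with the last, divergence, term omitted. For bounded $F$ that term has no flux at a nucleus. If $F(\lambda)=\lambda+\text{const}$ near $-\infty$, we make the integral converge by adding to the integrand $h^{-3}\alpha^2\frac q{112\pi^2}(2V_m)^{7/2}$ for each nucleus present. Note that for $F=\lambda^-$
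$$p_F=-P,\qquad s_F(w)=-\frac q{112\pi^2}(2w)_+^{7/2}.\tag{3.10}$$
We shall use the functions
$$f(\lambda)=\int(\lambda+\kappa\tau)^-\,w(\kappa)\,d\kappa,\qquad 0\le w\in C_0^\infty(\tfrac12,3),\quad\int w=1 .\tag{3.11}$$

**Proposition 3.6.** There is a bounded function $S$ such that, for $\tau\le ch^{-2}$ and $w$ in a bounded set,
$$\operatorname{Tr}f(T-V_m)=\mathcal I_f[V_m]+qh^{-2}z_m^2S(Z_m\beta)+O\big((\tau/h)^{2/3}\big).$$

*Proof.* Let $F$ be the difference of two functions (3.11) with parameters in $[\tau/2,\tau]$. Apply Proposition 3.5 with $r_0=c/\tau$, and (3.9) to $F/\tau$. Here
$$Q_j\le C\tau\big(h^{-2}r_j\min(1,\eta_j/\tau)^2+h_j\big),$$
so $Q_0\le C\tau$ and the sum is dominated by $r_j\asymp(h/\tau)^{2/3}$. We find $\operatorname{Tr}F(T-V_m)-\mathcal I_F=O((\tau/h)^{2/3})$.

Summation over $\tau,\tau/2,\dots$ shows that $\operatorname{Tr}f(T-V_m)-\mathcal I_f$ converges as $\tau\to0$, at the stated rate, to a limit independent of $w$. Scaling gives the form of the limit. Taking $\tau=ch^{-2}$ shows that $S$ is bounded. ∎

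The $\alpha^2$ part of $\mathcal I_f[V_m]$ is $O(h^{-1}\tau^{1/2})$, and $\Delta V_m=0$ off the nucleus. So our limit is an average over $\kappa$ of the limit which characterizes the Scott function in [SSS, Section 1.1]. Thus $S$ is that function, and $S(0+)=\frac14$.

### 3.5. Trace term. II

**Proposition 3.7.** The difference
$$\operatorname{Tr}H^--\mathcal I_{\lambda^-}[\Phi]-qh^{-2}\sum_mz_m^2S(Z_m\beta)$$
is $O(h^{-1}\bar d^{-1/2})$. For $d\ge1$ it is $O(h^{-1}\varepsilon^\delta)$.

*Proof.* For the first claim let $\Lambda$ be a large constant. For the second we may assume that $\varepsilon$ is small, and we let $\Lambda$ be a small power of $1/\varepsilon$. Put $\tau=\Lambda/\bar d$ and $r_0=\bar d\Lambda^{-4}$, and suppose for now that $r_0\ge h^2$. Take $f$ as in (3.11) with $\operatorname{supp}w\subset[1,2]$, and let $g=\lambda^--f$. Then $|g|\le|\lambda^-|$, $\|g'\|_1\le2\tau$ and $\|g''\|_1=2$.

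*(a) The function $g$.* In the semiclassical zone Corollary 3.2 gives
$$|g(H)(x,x)-\mathcal W_g|\le Ch^{-1}\omega_1.\tag{3.12}$$
In the exterior zone $|\mathcal W_g|\le Ch^{-1}\omega_1$ by (2.1). So, by Propositions 2.1(ii) and 2.3, the part of the difference weighted by $\chi^2$ integrates to $O(h^{-2/3})$. Also $\int\mathcal W_g=\mathcal I_g$, as one sees by cutting off at $\Phi\asymp t\to0$ and using Proposition 2.1(ii).

Near each nucleus apply Proposition 3.5, with $Q_j\le C\min(h^{-2}r_j\tau,\,h^{-1}r_j^{-1/2})+Ch_j\tau$. Its error term is
$$O\big(h^{-1}\tau r_0^{1/2}+(\tau/h)^{2/3}\big).$$
There remain $\mathcal R_0(k_0)$ and the region $r\ge r_0$. By (3.8), (3.12) and Proposition 2.1(ii), both contribute $O(h^{-1}r_0^{-1/2})$. This suffices for the first claim.

For the second claim, the set $\{\Phi\le2/\Lambda\}$ contributes $O(h^{-1}\Lambda^{-1/2})$. By (3.2), $g-g*\theta_\eta=-\eta\,\zeta_2(\cdot/\eta)+O(h^\infty)$ for the relevant scales $\eta$, which lie between $\Lambda^{-C}h$ and $\Lambda^Ch$. So Corollary 3.2(ii) and Proposition 3.4 bound the rest of the region, and $\mathcal R_0(k_0)$, by $\Lambda^K\varepsilon^\delta h^{-1}$.

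*(b) Removing $U_m$.* Let $U=\sum_m\phi(|x-\mathsf y_m|/c\bar d)\,U_m$, $\Phi^s=\Phi-(1-s)U$ and $H^s=T-\Phi^s$. First-order perturbation theory and an integration by parts give
$$\frac d{ds}\big(\operatorname{Tr}f(H^s)-\mathcal I_f[\Phi^s]\big)=-\int U\,\big(f'(H^s)(x,x)-\mathcal W_{f'}\big).$$
Apply (3.8), starting from the radius $c/\tau$, together with (3.9) and Proposition 2.1(iii). The right side is at most
$$C\tau+C\bar d^{-3/2}\sum_jh^{-2}r_j^{3/2}\min(1,\eta_j/\tau)^2\le C\tau+Ch^{-1}\tau^{-1}\bar d^{-3/2}.$$

*(c) Separating the nuclei.* On $B(\mathsf y_m,c\bar d)$ the potential of $H^0$ equals that of $H_m=T-V_m-u_m$. Outside the balls of half this radius all these potentials are below $\tau/4$. Take a partition $\chi_0^2+\sum\chi_m^2=1$ adapted to the balls. Apply the min-max principle to the isometries
$$u\mapsto(\chi_mu)_{m\ge0},\qquad (u_m)\mapsto\Big(\sum\chi_mu_m,\ \big(\sqrt{1-\chi_m^2}\,u_m\big)_m\Big).$$
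By Theorem A.3 the localization errors and the cross terms are $O(h^2\bar d^{-2})$. So below $-\tau/2$ the eigenvalues of $H^0$ and of $\bigoplus H_m$ agree to this precision. By Proposition 2.2 and Corollary 3.2(i) there are $O(h^{-3}\tau^{-3/2})$ of them. Hence
$$\operatorname{Tr}f(H^0)=\sum_m\operatorname{Tr}f(H_m)+O(h^{-1}\bar d^{-2}\tau^{-3/2}),\qquad \mathcal I_f[\Phi^0]=\sum_m\mathcal I_f[V_m+u_m].$$
The function $f(\cdot-u_m)$ is again of the form (3.11), so Proposition 3.6 applies to it.

The errors displayed in (a), (b) and (c) add up to $O(h^{-1}\bar d^{-1/2}\Lambda^{-1}+(\tau/h)^{2/3})$. This proves both claims when $r_0\ge h^2$.

If $r_0<h^2$, then $d\asymp h^2$ and the allowed error is $h^{-2}$. In this case (3.12) for $\lambda^-$ itself, together with Propositions 2.1–2.3, is enough. ∎

### 3.6. $\mathsf N$- and $\mathsf D$-terms

**Proposition 3.8.** There is a projector $\Pi'$ of rank $N'$ with $1_{H<-Ch}\le\Pi'\le1_{H<Ch}$ and
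$$\operatorname{Tr}H(\Pi'-\Pi)\le C\varepsilon^\delta h^{-1},\qquad \mathsf D(\rho'-\rho)\le C\varepsilon^\delta h^{-4}.$$

*Proof.* If $\varepsilon$ is not small, (3.3) replaces (3.7) throughout.

*(a) Counting.* Use (3.7) where $\Lambda^{-1}<\Phi<\Lambda$. Elsewhere use (3.3), (2.1) and Propositions 2.1 and 2.2. With $\vartheta$ a small power of $\varepsilon$ we get
$$\Big|\int(1-\chi^2)e_0-N'\Big|\le C\vartheta h^{-2}.\tag{3.13}$$
Let $\psi$ be a fixed bump function in the region $\Phi\asymp1$, and let $\lambda_1=C_1\vartheta h$. For large $C_1$, (3.7) shows that $|\int\psi(e_{\pm\lambda_1}-e_0)|$ exceeds twice the bound (3.13). By Proposition 2.3, $\int\chi^2e_{-\lambda_1}\le Ch^{-2/3}/\lambda_1$. Hence
$$\operatorname{Tr}1_{H<-\lambda_1}\le N'\le\operatorname{Tr}1_{H<\lambda_1}.$$
If $\operatorname{Tr}\Pi\ge N'$, let $\Pi'$ project onto the lowest $N'$ eigenfunctions. Otherwise add to $\Pi$ a projector $\Pi''\le1_{0\le H<\lambda_1}$ of the missing rank. By (3.13) this rank is at most $C\vartheta h^{-2}$.

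*(b) The exterior mass $m=\int\chi^2\rho'$ is $O(h^{-2})$.* Put $t=h^{4/3}$. If $\Pi'\le1_{H<-t}$, this follows from Proposition 2.3. Otherwise $\rho'\ge e_{-t}$, and (3.3) gives
$$m\le N'-\int(1-\chi^2)e_{-t}\le Ch^{-2}+Ch^{-3}\int\min(\Xi^{3/2},t\,\Xi^{1/2})\le Ch^{-2}.$$
Since $\rho'-e_0$ has one sign, it follows that $\int(1-\chi^2)|\rho'-e_0|\le Ch^{-2}$. With Proposition 2.3 we get $\operatorname{Tr}H(\Pi'-\Pi)\le C\lambda_1h^{-2}+Ch^{-2/3}$.

*(c) Exterior Coulomb energy.* By Theorem A.3 and (2.1), $\operatorname{Tr}T\chi\Pi''\chi\le Ch^{2/3}\operatorname{Tr}\Pi''$. So $\operatorname{Tr}T\chi\Pi'\chi\le C\vartheta h^{-4/3}$. By (A.1), $\mathsf D(\chi^2\rho')\le C\vartheta^{1/2}h^{-4}$.

*(d) Interior Coulomb energy.* Let $\sigma=(1-\chi^2)\rho'-\rho$. We have $\|\sigma\|_1\le Ch^{-2}$. By (3.3) and (2.1),
$$|\sigma|\le Ch^{-2}(\omega_0+\Phi^{1/2}+h^{1/2})\qquad\text{for }r\ge h^2.$$
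Let $h\le t\le1$. By interpolation and Propositions 2.1 and 2.2, the $L^{6/5}$ norm of $\sigma$ on $\{\Phi\le2t\}\cup\{\Phi\ge1/(2t)\}$ is $O(h^{-2}t^{1/12})$. For $t=1$ this gives $\mathsf D(\sigma)\le Ch^{-4}$.

For small $\varepsilon$, the remaining smoothly cut off part $\sigma_t$ is $O(h^{-2}t^{-2})$ pointwise. Regularize the Coulomb kernel at the scale $t^2$. The removed kernel has $L^1$ norm $O(t^4)$ and contributes $O(t^2h^{-4})$ to $\mathsf D(\sigma_t)$. The smooth kernel contributes $O(t^{-K}\vartheta h^{-4})$, by (3.7) and $e_{-\lambda_1}\le\rho'\le e_{\lambda_1}$. Take $t=\vartheta^c$. ∎

### 3.7. Dirac term

From now on $\Lambda$ is a small power of $1/h$. Let $\mathcal G$ be the set of balls $B(z,s)$ with $\Lambda^{-1}\le\Phi(z)\le\Lambda$ and $h/\Lambda\le s\le\Lambda h$. Put $c_q=\frac3{4\pi}(6\pi^2/q)^{1/3}$.

**Proposition 3.9.** $\mathsf E_N=\mathsf E_*-h^3c_q\int\rho^{4/3}+O(\varepsilon^\delta h^{-1})$.

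*Proof.* *(a) Exchange energy.* Let $1_{H<-Ch}\le\Pi'\le1_{H<Ch}$ and $X=B(z,s)\in\mathcal G$. Let $\Pi_z$ be the projector onto $\frac12h^2D^2<\Phi(z)$. On $X\times X$ the kernels of $\Pi'$ and $\Pi_z$ differ by $O(\Lambda^Ch^{-2})$. For $\Pi'=\Pi$ this is the proof of Corollary 3.2(ii),(iii), applied at $z$ to two translates of the packet with profile $\varphi$. The kernel of $\Pi'-\Pi$ is bounded by Cauchy–Schwarz and (3.3).

Dirac's formula for the free gas reads
$$\tfrac12\int_0^\infty\operatorname{Tr}(X\Pi_zX\Pi_z)\,\frac{ds}{\pi s^5}=c_q\,\rho(z)^{4/3}.$$
The trace here is at most $\min(n,n^2)$, where $n=\rho(z)|X|$. So the radii and centres excluded from $\mathcal G$ contribute $O(h^{-4}\Lambda^{-1/2})$. Thus
$$\tfrac12\int_{\mathcal G}\operatorname{Tr}(X\Pi'X\Pi')\,d\mathfrak m=c_q\int\rho^{4/3}+O(h^{-4}\Lambda^{-1/2}).\tag{3.14}$$
With (2.6) and Proposition 3.8 this proves the estimate from above.

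*(b) A priori bound.* For $x\in X$ we have $\rho_X\le Ch^{-3}s^3(r(x)+s)^{-3/2}$. Hence
$$u(x):=\int X(x)\min(1,2\rho_X)\,d\mathfrak m\le C\min(h^{-1}r^{-1/2},h^{-2}).$$
By (2.5) with $\lambda=1$, (3.3) and Proposition 2.2,
$$\int_{r\le t}u\rho_\Psi\le C\big(h^{-4}t+h^{-2}+h^{-2}\mathcal X\big)\qquad(t\le c).\tag{3.15}$$
Also $\int_{r\ge c}u\rho_\Psi\le Ch^{-1}N\le Ch^{-4}$. By (2.3) and (2.4),
$$\langle\mathsf H_N\rangle_\Psi\ge\mathsf E_*+\tfrac12\mathcal X-Ch^{-1}.$$
So $\mathcal X\le Ch^{-1}$ whenever $\langle\mathsf H_N\rangle_\Psi\le\mathsf E_N+1$, which we now assume.

*(c) Balls outside $\mathcal G$.* Where $\Phi(x)\le\Lambda/2$, such balls contribute at most $Ch^{-1}\Lambda^{-1/2}$ to $u(x)$. Indeed, a ball containing $x$ is then too large, too small, or lies in $\{\Phi\le2/\Lambda\}$, and each case gives this bound. With (3.15) for $t=C/\Lambda$ we get
$$\int_{X\notin\mathcal G}c_X\,d\mathfrak m\ge-Ch^{-4}\Lambda^{-1/2}.$$

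*(d) Balls in $\mathcal G$.* Here $\operatorname{Tr}X\Pi\le\Lambda^C$ and $\mathfrak m(\mathcal G)\le\Lambda^Ch^{-4}$. By (2.5) with $\lambda=h$ and by (3.3), $\int_{\mathcal G}\kappa_X\,d\mathfrak m\le\Lambda^Ch^{-3}$. By Cauchy–Schwarz, the error in Proposition 2.4 integrates to $O(\Lambda^Ch^{-7/2})$. Now (2.3) and (3.14) give the estimate from below. ∎

## 4. Main theorems

In the original units put
$$\mathsf{Scott}=q\sum_mZ_m^2S(Z_m\beta),\qquad \mathsf{Dirac}=-\frac3{4\pi}\Big(\frac{6\pi^2}q\Big)^{1/3}\int\rho^{4/3},$$
$$\mathsf{Schwinger}=\frac q9\,\mathsf{Dirac},\qquad \mathsf{RCT}=\frac{\sqrt2\,q\beta^2}{14\pi^2}\int\big(V^{7/2}-\Phi_+^{7/2}\big).$$

**Theorem 4.1.** Assume (1.2).

(i) We have
$$\mathsf E_N=\mathcal E_N^{\rm TF}+\mathsf{Scott}+O\big(Z^{5/3}+Z^{3/2}d^{-1/2}\big).$$

(ii) If $d\ge Z^{-1/3}$, then
$$\mathsf E_N=\mathcal E_N^{\rm TF}+\mathsf{Scott}+\mathsf{Dirac}+\mathsf{Schwinger}+\mathsf{RCT}+O\big(Z^{5/3}(dZ^{1/3})^{-\delta}+Z^{5/3-\delta}\big).$$

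*Proof.* Combine Propositions 3.7 and 3.9, and return to the original units. By (3.10),
$$\mathcal I_{\lambda^-}[\Phi]=-\int P(\Phi)-\frac\pi6\int\rho\,P''(\Phi)+\frac{\sqrt2\,q\beta^2}{14\pi^2}\int\Big(\sum_mV_m^{7/2}-\Phi_+^{7/2}\Big).$$
The first term, together with $\nu N-\frac12\mathsf D(\rho)$, is $\mathcal E_N^{\rm TF}$. The second is $\mathsf{Schwinger}$. The third differs from $\mathsf{RCT}$ by $O(\beta^2Z^{7/2}d^{-1/2})=O(Z^{3/2}d^{-1/2})$, which both remainders allow. This proves (ii). Since $\mathsf{Dirac}$, $\mathsf{Schwinger}$ and $\mathsf{RCT}$ are $O(Z^{5/3})$, it also proves (i). ∎

**Theorem 4.2.** Assume (1.2), and let $\Psi$ be a ground state. Then $\mathsf D(\rho_\Psi-\rho)\le CZ^{5/3}$. If $d\ge Z^{-1/3}$, then
$$\mathsf D(\rho_\Psi-\rho)\le C\big(Z^{5/3}(dZ^{1/3})^{-\delta}+Z^{5/3-\delta}\big).$$

*Proof.* We work in the units of Remark 1.1. By lower semicontinuity it suffices to treat smooth $\Psi$ with energy at most $\mathsf E_N+1$. In step (c) of the proof of Proposition 3.9 use the second bound of (2.4) instead of the first. Comparison with the estimate from above gives
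$$\mathsf D(\rho_\Psi-\rho)\le C\varepsilon^\delta h^{-4}+\mathcal J(\rho_\Psi),\qquad \mathcal J(\sigma)=\int_{X\notin\mathcal G}\min(\sigma_X,\sigma_X^2)\,d\mathfrak m .$$
The functional $\mathcal J$ is monotone, and subadditive up to a factor 4. That same step shows $\mathcal J(\rho)\le Ch^{-4}\Lambda^{-1/2}$. The Hardy–Littlewood–Sobolev and maximal inequalities give
$$\mathcal J(\sigma)\le C\min\Big(\|\sigma\|_{6/5}^2,\int\sigma^{4/3}\Big).$$

Let $t$ be a small power of $h$. Let $\gamma_0,\gamma_1,\gamma_2$ be the compressions of $\gamma$ to the spectral sets $H<0$, $0\le H<1/t$ and $H\ge1/t$. Their densities satisfy $\rho_\Psi\le3(\rho_0+\rho_1+\rho_2)$.

By (2.2) and $\mathcal X\le Ch^{-1}$ we have $\|\rho_2\|_{6/5}\le Cth^{-2}$. In the singular zone Proposition 2.2 controls $\rho_0+\rho_1$. Outside it, (3.3) gives $\rho_0\le C\rho$ where $\chi<1$, and $\rho_1\le C\rho$ where $r\le2t$.

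There remain $\chi\gamma_0\chi$ and $\omega\gamma_1\omega$, where $\omega=1-\phi(r/t)$. The first has kinetic energy $O(h^{-2/3})$ by Proposition 2.3. For the second, Theorem A.3 and (2.5) with $\lambda=h$ give
$$\operatorname{Tr}T\omega\gamma_1\omega\le(N\mathcal X/t)^{1/2}+Ch^2t^{-2}N+tN+t^{-C}h^{-2}\le Cth^{-3}.$$
By (A.1), the densities of both operators satisfy $\int\sigma^{4/3}\le Ct^{1/2}h^{-4}$. ∎

**Remark 4.3.** (i) In [Ivr1], Theorem 4.1(ii) and the estimate of the density require $Z_m\beta\le2/\pi-\epsilon$. Here $Z_m\beta=2/\pi$ is allowed.

(ii) The numerical coefficients printed in (3.21), (3.23) and (3.35) of the arXiv version of [Ivr1] differ from ours. Ours are those the computation gives for (1.1). For $q=2$ they reproduce the ratio $\mathsf{Schwinger}/\mathsf{Dirac}=2/9$ of [FS1].

## Appendix A. Some inequalities

The following results are quoted. We use the units of Remark 1.1, so $\alpha\le Ch$.

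**Theorem A.1** (Daubechies [Da]). For $u\ge0$,
$$\operatorname{Tr}(\tfrac12T-u)^-\ge-Ch^{-3}\int(u^{5/2}+\alpha^3u^4).$$
If $0\le\gamma\le1$ has density $\sigma$ and $\mathcal T=\operatorname{Tr}T\gamma$, then $\int\min(h^2\sigma^{5/3},h\alpha^{-1}\sigma^{4/3})\le C\mathcal T$.

With $m=\int\sigma$, the Hölder and Hardy–Littlewood–Sobolev inequalities then give
$$\int\sigma^{4/3}\le C\big(h^{-1}\sqrt{m\mathcal T}+\mathcal T\big),\qquad \mathsf D(\sigma)\le C\|\sigma\|_{6/5}^2\le Cm^{2/3}\int\sigma^{4/3}.\tag{A.1}$$

**Theorem A.2** (critical hydrogen inequality [SSS]). $|D|-\frac2{\pi|x|}\ge c|D|^{1/2}-C$.

**Theorem A.3** (localization; see [SSS]). We have
$$\langle u,Tu\rangle=\tfrac12\iint j(x-y)\,|u(x)-u(y)|^2\,dx\,dy.$$
Here $j\ge0$ is a Bessel kernel which decays exponentially on the scale $\alpha h$, and $\int j(y)|y|^2dy=3h^2$. Consequently, for real bounded Lipschitz $\phi$,
$$\big|\langle\phi u,T\phi u\rangle-\operatorname{Re}\langle\phi^2u,Tu\rangle\big|\le\int I_\phi|u|^2,$$
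$$I_\phi(x)=\tfrac12\int j(x-y)\big(\phi(x)-\phi(y)\big)^2dy\le\tfrac32h^2\,\big(k*|\nabla\phi|^2\big)(x),$$
where $k$ is a probability measure with the same exponential decay.

**Theorem A.4** (Thomas–Fermi theory [Li, Sections II and III]). Let $\Phi_m$ be the analogue of $\Phi$ for the $m$-th nucleus alone, with the same $\nu$. It is radial and depends continuously on $(z_m,\nu)$. Teller's lemma and subadditivity state that
$$\Phi_m\le\Phi\le\Phi_m+\sum_{m'\ne m}(\Phi_{m'}-\nu),\qquad 0\le\Phi_m-\nu\le V_m .$$
Both $\Phi$ and $\Phi_m$ increase with $\nu$. If $\Phi_{\rm S}=\text{const}\cdot|x-\mathsf y_m|^{-4}$ is Sommerfeld's solution of the equation, then $\Phi_m\le\Phi_{\rm S}$. For $\nu=0$, $\Phi_m/\Phi_{\rm S}\to1$ at infinity.

## Bibliography

[Ba] V. Bach. Error bound for the Hartree–Fock energy of atoms and molecules. *Commun. Math. Phys.* 147 (1992), 527–548.

[Da] I. Daubechies. An uncertainty principle for fermions with generalized kinetic energy. *Commun. Math. Phys.* 90 (1983), 511–520.

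[DG] J. J. Duistermaat, V. Guillemin. The spectrum of positive elliptic operators and periodic bicharacteristics. *Invent. Math.* 29 (1975), 39–79.

[FL] C. Fefferman, R. de la Llave. Relativistic stability of matter I. *Rev. Mat. Iberoam.* 2 (1986), 119–213.

[FS1] C. Fefferman, L. Seco. On the Dirac and Schwinger corrections to the ground-state energy of an atom. *Adv. Math.* 107 (1994), 1–185.

[FS2] C. Fefferman, L. Seco. Aperiodicity of the Hamiltonian flow in the Thomas–Fermi potential. *Rev. Mat. Iberoam.* 9 (1993), 409–551.

[FSW] R. L. Frank, H. Siedentop, S. Warzel. The ground state energy of heavy atoms: relativistic lowering of the leading energy correction. *Commun. Math. Phys.* 278 (2008), 549–566.

[GS] G. M. Graf, J. P. Solovej. A correlation estimate with applications to quantum systems with Coulomb interactions. *Rev. Math. Phys.* 6 (1994), 977–997.

[HKSW] B. Helffer, A. Knauf, H. Siedentop, R. Weikard. On the absence of a first order correction for the number of bound states of a Schrödinger operator with Coulomb singularity. *Comm. PDE* 17 (1992), 615–639.

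[He] J. W. Helton. An operator algebra approach to partial differential equations. *Indiana Univ. Math. J.* 26 (1977), 997–1018.

[Hö] L. Hörmander. The spectral function of an elliptic operator. *Acta Math.* 121 (1968), 193–218.

[Ivr1] V. Ivrii. Asymptotics of the ground state energy in the relativistic settings. *Algebra i Analiz* 30:3 (2018), 76–92; arXiv:1707.07014.

[Ivr2] V. Ivrii. *Microlocal Analysis, Sharp Spectral Asymptotics and Applications.* Springer, 2019. For Chapter 25 see also arXiv:1210.1132.

[IS] V. Ivrii, I. M. Sigal. Asymptotics of the ground state energies of large Coulomb systems. *Ann. of Math.* 138 (1993), 243–335.

[Li] E. H. Lieb. Thomas–Fermi and related theories of atoms and molecules. *Rev. Mod. Phys.* 53 (1981), 603–641.

[So] A. V. Sobolev. Discrete spectrum asymptotics for the Schrödinger operator with a singular potential and a magnetic field. *Rev. Math. Phys.* 8 (1996), 861–903.

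[SSS] J. P. Solovej, T. Ø. Sørensen, W. L. Spitzer. Relativistic Scott correction for atoms and molecules. *Comm. Pure Appl. Math.* 63 (2010), 39–118; arXiv:0808.2163.

[Zw] M. Zworski. *Semiclassical Analysis.* AMS, 2012.
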